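\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dive}{\mathop{\mathrm{div}}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\step}[2]{\medskip\noindent\underline{\em Step #1}\hspace{0.3cm}#2\par\smallskip\noindent}

\numberwithin{equation}{section}
\subjclass[2020]{35Q35, 76W05}

\begin{document}

\title[Magnetic reconnection with two modes]{Magnetic reconnection with two Fourier modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caro, Ciampa and Luc\`a proved that the magnetic lines of a smooth periodic solution of the Magnetohydrodynamics equations can change topology, in dimensions 2 and 3. We prove their theorem by writing down a solution and locating its zeros. The fluid stays at rest and the magnetic field is the sum of two Fourier modes. We also recover the structural stability of the phenomenon, using a single energy estimate.
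\end{abstract}

\maketitle

\section{Introduction}

We consider the incompressible Magnetohydrodynamics equations on the torus $\T^d$, $d\in\{2,3\}$:
\begin{equation}\label{eq:mhd}\tag{MHD}
\begin{cases}
\partial_t u+(u\cdot \nabla)u+\nabla P=\nu\Delta u+(b\cdot \nabla)b,\\
\partial_t b+(u\cdot \nabla)b=(b\cdot \nabla)u+\eta\Delta b,\\
\dive u=\dive b=0,\\
u(0,\cdot)=u_0,\quad b(0,\cdot)=b_0.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the total pressure $P$, while $\nu$ and $\eta$ denote viscosity and resistivity. When $\nu,\eta>0$, smooth data produce a unique smooth solution, globally in time in 2D and at least locally in 3D \cite{DL,ST}.

The \emph{magnetic lines} at time $t$ are the integral lines of $b(t,\cdot)$. If $\eta=0$, Alfv\'en's theorem says that the flow of a smooth solution carries them along, so that their topology is frozen. If $\eta>0$ the topology can change. This is called \emph{magnetic reconnection}, and we refer to \cite{PF} for its role in plasma physics. Building on the work of Enciso, Luc\`a and Peralta-Salas on vortex lines \cite{ELP}, Caro, Ciampa and Luc\`a established the following result \cite[Theorem 1.1]{CCL}.

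\begin{thm}\label{thm:main}
Let $d\in\{2,3\}$ and $\nu,\eta,T,M>0$. There is a field $b_0$ with $\|b_0\|_{L^2}=M$ for which \eqref{eq:mhd}, with datum $(0,b_0)$, has a unique global smooth solution $(u,b)$, this solution has zero average, and the magnetic lines at times $0$ and $T$ are not topologically equivalent: no homeomorphism of $\T^d$ takes the lines of $b(0,\cdot)$ to those of $b(T,\cdot)$.
\end{thm}

The purpose of this note is to show that the theorem follows from a formula. For an integer $N\geq1$ let
\begin{equation}\label{def:BN}
B_N:=(\sin Nx_2,\,0)\quad\text{if }d=2,\qquad
B_N:=(\sin Nx_3,\,\cos Nx_3,\,0)\quad\text{if }d=3.
\end{equation}
Our solution is
\begin{equation}\label{eq:sol}
u=0,\qquad P=0,\qquad b=c\,\big(e^{-\eta t}B_1+e^{-9\eta t}B_3\big),\qquad c:=\frac{M}{\|B_1+B_3\|_{L^2}}.
\end{equation}
In 2D the field $b$ vanishes on four circles at $t=0$ and on two circles at every later time. In 3D it vanishes on two tori at $t=0$ and nowhere afterwards. In particular, one datum $b_0=c(B_1+B_3)$ serves for all $\nu$, $\eta$ and $T$.

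The examples of \cite{CCL} have a further property, recorded there in Remark 1.3: reconnection survives small changes of the data and of the two observation times. The zeros of \eqref{eq:sol} are degenerate, but a third mode is enough to obtain this property as well. Put
\begin{equation}\label{def:beps}
b_0^\e:=M\,\frac{B_1+B_3+\e W}{\|B_1+B_3+\e W\|_{L^2}},\qquad
W:=\begin{cases}(\sin 2x_2,\,\sin x_1)&\text{if }d=2,\\ (\sin x_2,\,0,\,\sin x_1)&\text{if }d=3.\end{cases}
\end{equation}

\begin{thm}\label{thm:stable}
Let $d\in\{2,3\}$ and $\nu,\eta,T,M>0$. For every sufficiently small $\e>0$ there is $\delta>0$ with the following property. If $w_0,m_0$ are smooth, divergence-free, zero-average fields and
\begin{equation}\label{eq:close}
\|w_0\|_{H^3}+\|m_0-b_0^\e\|_{H^3}<\delta,
\end{equation}
then \eqref{eq:mhd} has a unique global smooth solution $(w,m)$ with datum $(w_0,m_0)$, and the lines of $m(s,\cdot)$ and $m(t,\cdot)$ are not topologically equivalent whenever
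\begin{equation}\label{eq:times}
0\leq s<\delta,\qquad |t-T|<\delta.
\end{equation}
\end{thm}

The choice $(w_0,m_0)=(0,b_0^\e)$ gives a second example for Theorem \ref{thm:main}, in which the obstruction comes from hyperbolic zeros.

Let us compare with the earlier proofs. In \cite{CCL} the datum is a high frequency eigenfield plus a small multiple of a low frequency one. The two interact, and their interaction must be shown to be negligible with respect to the small term. This requires Sobolev estimates with explicit dependence on the frequency. The topological part uses a KAM argument and a realization theorem for Beltrami fields in 3D, and a quantitative implicit function theorem and the structural stability theorem of Ma and Wang in 2D. Ciampa \cite{C} gave a shorter version of the 2D proof, which takes its estimates from \cite{CCL}. He also found an explicit example for the system with external forces, one of which cancels the interaction. Later constructions treat $\R^3$ \cite{CL1,LP}, or use enhanced dissipation to shorten the reconnection time \cite{CL2}; they too proceed by perturbation. In \eqref{eq:sol} the two modes do not interact at all. They can therefore have low frequency and equal size, and there is no error to estimate.

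None of the ingredients is new by itself. The idea of letting two modes decay at different rates comes from \cite{ELP}, and that of counting zeros from the 2D argument of \cite{CCL}. The 3D comparison between a field with a hyperbolic zero and a field with no zeros appears in \cite{CL1,LP}, and exact solutions with a symmetry are perturbed into stable examples in \cite{CL2}. Exact solutions depending on one coordinate are classical, see \cite{Mo,Z}, and in 2D they describe the annihilation of opposite fields in a current sheet \cite{PF}. Stagnation lines that exist only at $t=0$ are obtained from a superposition of eigenmodes in \cite{R}, for the Navier--Stokes equations. Our contribution is the observation that the one-dimensional solutions already prove Theorem \ref{thm:main}, together with the elementary route from them to Theorem \ref{thm:stable}. We do not address the other results of \cite{CCL}, which concern prescribed knots and links and arbitrary initial velocities.

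\subsection{Organization of the paper}
Section \ref{sec:shear} introduces shear fields and Section \ref{sec:proof} proves Theorem \ref{thm:main}. These two sections use no outside result. The remaining ones are needed only for Theorem \ref{thm:stable}: Section \ref{sec:stab} contains the energy estimate, and Sections \ref{sec:3d} and \ref{sec:2d} conclude in 3D and in 2D.

\subsection{Notations and preliminaries}
We take $\T^d=\R^d/(2\pi\Z)^d$, as in the formulas of \cite{CCL}. For the torus of period one, replace $x$ by $2\pi x$ and $\eta$ by $4\pi^2\eta$ in \eqref{def:BN}--\eqref{eq:sol}. A vector field is \emph{admissible} if it is smooth, divergence-free and has zero average. We abbreviate $b(t,\cdot)$ to $b(t)$.

A \emph{line} of a field $v$ is an orbit of $\dot x=v(x)$. The lines consisting of one point are the zeros of $v$, and a \emph{closed} line is a non-constant periodic orbit. Two fields are \emph{topologically equivalent} if a homeomorphism of $\T^d$ maps each line of the first onto a line of the second. Such a homeomorphism maps the zero set onto the zero set, and closed lines onto closed lines. A zero is \emph{hyperbolic} if the Jacobian matrix has no eigenvalue on the imaginary axis there. By the implicit function theorem, every field $C^1$-close to $v$ then has a hyperbolic zero nearby.

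\section{Shear fields}\label{sec:shear}

A \emph{shear field} is a smooth vector field on $\T^d$ that depends only on $x_d$ and whose last component is zero. Shear fields are divergence-free, and any two of them satisfy
\begin{equation}\label{eq:null}
(f\cdot\nabla)g=f_d\,\partial_{d}\,g=0.
\end{equation}

\begin{lem}\label{lem:shear}
Let $\nu,\eta\geq0$ and let $u_0,b_0$ be shear fields. Then $(u,b)=(e^{\nu t\Delta}u_0,e^{\eta t\Delta}b_0)$, with $P=0$, is the unique smooth solution of \eqref{eq:mhd} with datum $(u_0,b_0)$.
\end{lem}

\begin{proof}
The heat flow preserves shear fields, so all the nonlinear terms vanish by \eqref{eq:null} and $(u,b)$ is a solution. If $(u+v,b+h)$ is another smooth solution with the same datum and with pressure $Q$, then
\begin{align*}
\partial_t v+((u+v)\cdot\nabla)v+(v\cdot\nabla)u+\nabla Q&=\nu\Delta v+((b+h)\cdot\nabla)h+(h\cdot\nabla)b,\\
\partial_t h+((u+v)\cdot\nabla)h+(v\cdot\nabla)b&=\eta\Delta h+((b+h)\cdot\nabla)v+(h\cdot\nabla)u.
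\end{align*}
Test these equations with $v$ and $h$ and add. The terms containing $u+v$ or $Q$ integrate to zero and the two containing $b+h$ cancel, whence
\[
\frac{\de}{\de t}\big(\|v\|_{L^2}^2+\|h\|_{L^2}^2\big)\leq 2\big(\|\nabla u\|_{L^\infty}+\|\nabla b\|_{L^\infty}\big)\big(\|v\|_{L^2}^2+\|h\|_{L^2}^2\big).
\]
Gronwall's lemma gives $v=h=0$.
\end{proof}

\section{Magnetic reconnection in 2D and 3D}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The fields $B_N$ are zero-average shear fields with $\Delta B_N=-N^2B_N$. By Lemma \ref{lem:shear}, formula \eqref{eq:sol} gives the unique smooth solution with datum $(0,b_0)$, where $b_0=c(B_1+B_3)$. It is global, it has zero average, and $\|b_0\|_{L^2}=M$. Write
\[
b(t)=c\,e^{-\eta t}(B_1+aB_3),\qquad a:=e^{-8\eta t},
\]
so that $a=1$ at $t=0$ and $0<a<1$ at $t=T$.

If $d=2$, then
\begin{equation}\label{eq:2d}
B_1+aB_3=\big((1-a+4a\cos^2x_2)\sin x_2,\ 0\big).
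\end{equation}
Thus $b(0)$ vanishes exactly on the four circles $x_2=0,\frac\pi2,\pi,\frac{3\pi}2$, and $b(T)$ exactly on the two circles $x_2=0,\pi$.

If $d=3$, then
\begin{equation}\label{eq:3d}
|B_1+aB_3|^2=(1-a)^2+4a\cos^2x_3.
\end{equation}
Thus $b(0)$ vanishes exactly on the two tori $x_3=\frac\pi2,\frac{3\pi}2$, and $b(T)$ has no zeros.

In both cases the zero sets of $b(0)$ and $b(T)$ have different numbers of connected components. Hence the two fields are not topologically equivalent.
\end{proof}

\begin{rem}
The viscosity played no role, so the theorem also holds for $\nu=0$, again with a global solution. By Lemma \ref{lem:shear}, the datum $u_0=0$ may be replaced by any zero-average shear field, however large, without affecting $b$.
\end{rem}

\begin{rem}
The change can be placed at any time $T_*>0$ by starting from a multiple of $B_1+e^{8\eta T_*}B_3$. In 2D, by \eqref{eq:2d}, there are then six circles of zeros before $T_*$ and two after it.
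\end{rem}

\section{Stability of the explicit solution}\label{sec:stab}

From now on $\nu,\eta,T,M>0$ are fixed, $b$ is given by \eqref{eq:sol}, and $C$ denotes constants depending only on these parameters. We use the classical local theory \cite{ST} in the following form. An admissible datum gives a unique smooth solution of \eqref{eq:mhd} on a maximal interval $[0,T^*)$; the solution remains admissible, and if $T^*<\infty$ its $H^3$ norm is unbounded.

\begin{lem}\label{lem:stab}
There is $\rho_0>0$ such that, if $w_0,m_0$ are admissible and
\[
\rho:=\|w_0\|_{H^3}+\|m_0-b_0\|_{H^3}\leq\rho_0,
\]
then the solution $(w,m)$ with datum $(w_0,m_0)$ is global and, for all $s,t\geq0$,
\[
\|m(t)-b(t)\|_{C^1}\leq C\rho,\qquad \|m(t)-m(s)\|_{C^1}\leq C|t-s|^{1/8}.
\]
\end{lem}

\begin{proof}
Let $h:=m-b$. With the convention $\dive(f\otimes g)=(g\cdot\nabla)f$, we have
\begin{align*}
\partial_t w-\nu\Delta w+\nabla P&=\dive(b\otimes h+h\otimes b+h\otimes h-w\otimes w),\\
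\partial_t h-\eta\Delta h&=\dive(w\otimes b-b\otimes w+w\otimes h-h\otimes w).
\end{align*}
Set $\sigma:=\min(\nu,\eta)$, $E:=\|w\|_{H^3}^2+\|h\|_{H^3}^2$ and $D:=\|\nabla w\|_{H^3}^2+\|\nabla h\|_{H^3}^2$. Take the $H^3$ scalar products with $w$ and $h$ and integrate the divergence by parts. Since $H^3$ is an algebra,
\[
\tfrac12E'+\sigma D\leq CD^{1/2}\big(\|b\|_{H^3}E^{1/2}+E\big).
\]
Young's inequality and Poincar\'e's inequality $E\leq D$ yield, for some constant $C_0$,
\[
E'\leq\big(C_0\|b\|_{H^3}^2+C_0E-\sigma\big)E.
\]
The number $K:=\exp\big(C_0\int_0^\infty\|b\|_{H^3}^2\,\de t\big)$ is finite by \eqref{eq:sol}. Choose $\rho_0$ with $C_0K\rho_0^2\leq\sigma/2$. As long as $C_0E\leq\sigma$, Gronwall's lemma gives $E\leq K\rho^2$, and hence $C_0E\leq\sigma/2$. By continuity, $E\leq K\rho^2$ on all of $[0,T^*)$. Therefore $T^*=\infty$, and the first estimate follows from $H^3\subset C^1$.

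Now $w$ and $m$ are bounded in $H^3$, so the induction equation gives $\|\partial_tm\|_{H^1}\leq C$. The second estimate follows from $\|f\|_{C^1}\leq C\|f\|_{H^{11/4}}\leq C\|f\|_{H^1}^{1/8}\|f\|_{H^3}^{7/8}$.
\end{proof}

The field $b_0^\e$ in \eqref{def:beps} is admissible and $\|b_0^\e-b_0\|_{H^3}\leq C\e$. So, for $\e$ and $\delta$ small, the lemma applies to every datum satisfying \eqref{eq:close}, with $\rho\leq C(\e+\delta)$. This proves the existence and uniqueness claimed in Theorem \ref{thm:stable}. It also shows that, for $s,t$ as in \eqref{eq:times},
\begin{equation}\label{eq:key}
\|m(s)-b_0^\e\|_{C^1}\leq C\delta^{1/8},\qquad \|m(t)-b(T)\|_{C^1}\leq C(\e+\delta^{1/8}).
\end{equation}
Only \eqref{eq:key} will be used in the rest of the proof.

\section{Structurally stable reconnection in 3D}\label{sec:3d}

\begin{proof}[Proof of Theorem \ref{thm:stable}, $d=3$]
By \eqref{eq:3d}, $b(T)$ has no zeros. By \eqref{eq:key}, neither does $m(t)$ if $\e$ and $\delta$ are small. Fix such an $\e>0$. The field $B_1+B_3+\e W$ vanishes at $(0,0,\frac\pi2)$, where its Jacobian matrix is
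\[
\begin{pmatrix}0&\e&0\\0&0&2\\ \e&0&0\end{pmatrix}.
\]
The eigenvalues are the cube roots of $2\e^2$, so this is a hyperbolic zero of $b_0^\e$. After reducing $\delta$, \eqref{eq:key} implies that $m(s)$ has a hyperbolic zero too. Thus $m(s)$ and $m(t)$ are not topologically equivalent.
\end{proof}

\section{Structurally stable reconnection in 2D}\label{sec:2d}

An admissible field on $\T^2$ can be written as $v=(\partial_2\psi,-\partial_1\psi)$ for a unique zero-average stream function $\psi$. This function is constant on the lines of $v$, and it depends continuously on $v$ in the uniform norm. In particular $v$ always has zeros, and we shall look at how they are separated by the non-contractible closed lines. The next two lemmas describe the fields near $b_0$ and near $b(T)$.

\begin{lem}\label{lem:early}
For $k=0,1,2,3$ let $z_k:=\frac\pi4+\frac{k\pi}2$ and $S_k:=\{|x_2-z_k|\leq\frac\pi8\}$. Every admissible field $v$ sufficiently $C^1$-close to $b_0$ has a closed line $\gamma_k\subset S_k$ which is a graph over the circle $x_1\in\T$.
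\end{lem}

\begin{proof}
By \eqref{eq:2d} the first component of $b_0$ does not vanish on $S_k$, so the stream function $\psi_0(x_2)$ of $b_0$ is strictly monotone there. For $v$ close to $b_0$ we still have $\partial_2\psi=v_1\neq0$ on $S_k$, and $\psi-\psi_0(z_k)$ has opposite signs on the two boundary circles. Hence $\{\psi=\psi_0(z_k)\}\cap S_k$ is a smooth graph. Since $v$ is tangent to it and does not vanish on it, it is a closed line.
\end{proof}

\begin{lem}\label{lem:late}
Let $v$ be admissible and sufficiently $C^1$-close to $b(T)$. Then the zeros of $v$ lie on two connected curves which meet no non-contractible closed line of $v$.
\end{lem}

\begin{proof}
By \eqref{eq:2d}, $b(T)=(f(x_2),0)$, where $f$ has exactly two zeros, both simple. Hence $\{v_1=0\}$ consists of two disjoint graphs over $x_1\in\T$, on which $\partial_2v_1\neq0$. These curves contain the zeros of $v$. Let $\gamma$ be a closed line through a point $p$ with $v_1(p)=0$. We show that it winds around neither direction of the torus, and so is contractible.

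\step{1}{The direction $x_2$.}
If $\gamma$ wound around this direction, it would meet every circle $x_2=\mathrm{const}$. This is impossible, because $\psi$ is constant on $\gamma$ and uniformly close to the stream function of $b(T)$, which is a non-constant function of $x_2$ alone.

\step{2}{The direction $x_1$.}
The restriction of $\psi$ to the circle $x_1=p_1$ has exactly two critical points, which must be its only maximum point and its only minimum point. One of them is $p$. Therefore $\gamma$ meets this circle only at $p$.

Let $x(\tau)$ be the lift to $\R^2$ of the trajectory starting at $p$, and let $L$ be the minimal period of $\gamma$. We have just seen that $x_1(\tau)\notin p_1+2\pi\Z$ for $0<\tau<L$. As $v(p)\neq0$, at both $\tau=0$ and $\tau=L$ we have
\[
\dot x_1=0,\qquad \ddot x_1=v_2(p)\,\partial_2v_1(p)\neq0.
\]
Suppose that this number is positive, the other case being symmetric. Then $x_1$ has strict local minima at $0$ and $L$. The first gives $p_1<x_1(\tau)<p_1+2\pi$ on $(0,L)$, and the second rules out $x_1(L)=p_1+2\pi$. So $x_1(L)=x_1(0)$.
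\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}, $d=2$]
By \eqref{eq:key}, if $\e$ and $\delta$ are small, Lemma \ref{lem:early} applies to $m(s)$ and Lemma \ref{lem:late} to $m(t)$. Fix such an $\e\in(0,1)$. The field
\[
B_1+B_3+\e W=\big((2\cos x_2+\e)\sin 2x_2,\ \e\sin x_1\big)
\]
vanishes at the points with $x_1\in\{0,\pi\}$ and $x_2\in\frac\pi2\Z$. At these points its Jacobian determinant equals
\[
-2\e\,(2\cos x_2+\e)\cos 2x_2\,\cos x_1,
\]
which is non-zero and has opposite signs at $x_1=0$ and $x_1=\pi$. So $b_0^\e$ has a hyperbolic zero on each of the four circles $x_2=\frac{k\pi}2$. After reducing $\delta$, the field $m(s)$ has a hyperbolic zero in each of the four gaps between the strips $S_k$. In other words, the non-contractible closed lines $\gamma_0,\dots,\gamma_3$ of $m(s)$ cut the torus into four components, and each component contains a zero.

If $m(s)$ and $m(t)$ were topologically equivalent, the images of the $\gamma_k$ would be non-contractible closed lines of $m(t)$ with the same property. But by Lemma \ref{lem:late} the zeros of $m(t)$ lie in at most two components of their complement, a contradiction.
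\end{proof}

\begin{rem}
In the 2D solution \eqref{eq:sol} the field stays horizontal, and the change of topology is detected by the one-point lines. Theorem \ref{thm:stable} does not depend on counting these as lines. Indeed, there is not even a homeomorphism $\Phi$ sending each non-constant line of $m(s)$ into some line of $m(t)$.

To see this, note that a line of $m(t)$ meets a flow box in countably many segments, so an arc contained in both the line and the box lies in a single segment. It follows that the image of a closed line is open and closed along the line containing it, and hence is a closed line. It also follows that $\Phi$ maps hyperbolic zeros to zeros: at least three disjoint arcs of lines converge to a hyperbolic zero, whereas a segment cannot contain three disjoint arcs converging to the same point. These are the only two properties of $\Phi$ used in Sections \ref{sec:3d} and \ref{sec:2d}.
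\end{rem}

\end{document}
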